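\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSigmaL}{P\Sigma L}
\DeclareMathOperator{\Ree}{R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\parskip\medskipamount

\title[C-groups and chiral polytopes of Ree type]{C-groups and chiral polytopes for the Ree groups in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every representation of a simple Ree group $\Ree(q)$, with $q$ an odd power of $3$, as a C-group has rank $3$, whatever its Coxeter diagram. This was known for string diagrams. For chiral polytopes the answer is different: every such group is the automorphism group of a chiral polytope of rank $4$, and of none of higher rank. For an almost simple group strictly above $\Ree(q)$, chiral polytopes exist in rank $3$ only.
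\end{abstract}

\maketitle

\section{Introduction}

A C-group is a group with a generating set of involutions that satisfies the intersection property familiar from Coxeter groups. C-groups with a string diagram are the automorphism groups of abstract regular polytopes. Other diagrams arise from more general thin geometries, the regular hypertopes~\cite{FLW}. For a family of almost simple groups, a basic problem is to find the ranks in which these structures, and their chiral relatives, exist.

For the string case we refer to the survey~\cite{Lee}, and to~\cite{Chen} for recent work on the groups $G_2(q)$. Arbitrary diagrams were treated for the Suzuki groups by Connor and Leemans~\cite{CL}, and for $\PSL_2(q)$ and $\PGL_2(q)$ by Connor, Jambor and Leemans~\cite{CJL}. Chiral polytopes of rank $4$ are known for the groups $\PGL_2(q)$ and $\PSL_3(q)$ with $q$ not too small~\cite{LMO,LV}. They do not exist for the Suzuki groups, as conjectured by Hubard and Leemans~\cite{HL} and proved by Spiga~\cite{Spi}.

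The Ree groups $\Ree(q)={}^2G_2(q)$ were studied by Leemans, Schulte and Van Maldeghem~\cite{LSV}. They proved that a simple Ree group is a \emph{string} C-group in rank $3$ and in no other rank, and that the larger almost simple groups are not C-groups. Our first theorem removes the hypothesis on the diagram.

\begin{theorem}\label{thmC}
Let $q=3^n$ with $n\geq 3$ odd, and let $\Ree(q)\leq\Gamma\leq\Aut(\Ree(q))$. Then $\Gamma$ is a C-group of rank $r$, with any Coxeter diagram, if and only if $\Gamma=\Ree(q)$ and $r=3$.
\end{theorem}

In geometric terms, a regular hypertope whose type-preserving automorphism group is $\Ree(q)$ has rank $3$. The existence in rank $3$ is taken from~\cite{LSV}. Our upper bound does not use the bound proved there, and so gives a new proof of it.

The same paper asks whether almost simple groups of Ree type are automorphism groups of chiral polytopes of rank greater than $3$. Our second theorem answers this question.

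\begin{theorem}\label{thmChiral}
Let $q$ and $\Gamma$ be as in Theorem~\ref{thmC}. Then $\Gamma$ is the automorphism group of a chiral polytope of rank $r$ if and only if either $r=3$, or $r=4$ and $\Gamma=\Ree(q)$. For every $q$, the group $\Ree(q)$ is the automorphism group of a chiral $4$-polytope of type
\[ \{(q-1)/2,\ q-1,\ (q-1)/2\}. \]
\end{theorem}

Thus the Ree groups and the Suzuki groups, which behave alike for regular polytopes, behave differently for chiral ones. The case $r=3$, $\Gamma=\Ree(q)$ is due to Jones~\cite{Jon}; see also~\cite{LL}. In rank $4$ we place the groups of the facet and the vertex-figure in two point stabilizers, as was done for $\PGL_2(q)$ in~\cite{LMO}.

The intersection property in Theorem~\ref{thmC} cannot be weakened to irredundancy of the generating set. Indeed, $\Ree(q)$ is generated by the involutions of its subgroups $\Ree(3^{p^a})$, where $p^a$ runs over the maximal prime power divisors of $n$, and a generating subset needs a separate involution for each $p$. Compare~\cite{WS} for the analogous effect in $\PSL_2(q)$.

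\section{Basic notions}

Groups act on the right, and $D_{2d}$ is the dihedral group of order $2d$. For a cyclic group $K$ we write $K^3$ for its subgroup of cubes.

\subsection{C-groups and chiral polytopes}\label{polytopes}

A \emph{C-group of rank $r$} is a group generated by distinct involutions $\rho_0,\ldots,\rho_{r-1}$ such that
\[ \langle\rho_i\mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle \]
for all sets of indices $I,J$. Its diagram joins two generators when they do not commute. We write $G_i$ for the subgroup generated by the $\rho_j$ with $j\neq i$.

We use the following results of Schulte and Weiss~\cite{SW}. The automorphism group $\Gamma$ of a chiral polytope of type $\{p_1,\ldots,p_{r-1}\}$, $r\geq3$, has generators $\sigma_1,\ldots,\sigma_{r-1}$ of orders $p_1,\ldots,p_{r-1}\geq 2$ such that
\[ \tau_{ij}:=\sigma_{i+1}\cdots\sigma_j\qquad(0\leq i<j\leq r-1) \]
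is an involution whenever $j-i\geq2$. So $\Gamma$ is a quotient of the even subgroup of the Coxeter group $[p_1,\ldots,p_{r-1}]$, with $\tau_{ij}$ the image of the product of the $i$th and $j$th reflections. The subgroups $\Gamma_I=\langle\tau_{ij}\mid i,j\in I\rangle$ satisfy $\Gamma_I\cap\Gamma_J=\Gamma_{I\cap J}$. For $r=3$ this condition reduces to $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$, and for $r=4$ to
\begin{equation}\label{IC}
\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1=\langle\sigma_2\rangle\cap\langle\sigma_3\rangle,\qquad
\langle\sigma_1,\sigma_2\rangle\cap\langle\sigma_2,\sigma_3\rangle=\langle\sigma_2\rangle .
\end{equation}
Conversely, a group with such generators is the automorphism group of a chiral polytope, unless it has an involutory automorphism with $\sigma_1\mapsto\sigma_1^{-1}$, $\sigma_2\mapsto\sigma_1^2\sigma_2$ and $\sigma_i\mapsto\sigma_i$ for $i\geq3$.

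\subsection{The Ree groups in characteristic 3}

From now on $G=\Ree(q)$, where $q=3^n$ and $n\geq3$ is odd, and $A=\Aut(G)$. The following facts are standard; see~\cite{War,Kle}.

\begin{itemize}
\item[(R1)] $G$ is $2$-transitive on a set of $q^3+1$ \emph{points}, on which $A$ also acts. A point stabilizer is $P:H$. Here $P$ is a Sylow $3$-subgroup, has exponent $9$, and is regular on the other points. The two-point stabilizer $H$ is cyclic of order $q-1$, and its involution is its only nontrivial element with a third fixed point. The group $H$ is regular on $Z(P)\setminus\{1\}$, and its involution inverts $Z(P)$.

\item[(R2)] The Sylow $2$-subgroups of $G$ are elementary abelian of order $8$ and self-centralizing. All involutions $\rho$ are conjugate, and $C_G(\rho)=\langle\rho\rangle\times L_\rho$, where $L_\rho\cong\PSL_2(q)$ acts naturally on the $q+1$ fixed points of $\rho$. Moreover $C_A(\rho)\cong\langle\rho\rangle\times\PSigmaL_2(q)$. For a four-group $V$ we have $C_G(V)\cong V\times D_{(q+1)/2}$. If $T_V$ is its cyclic subgroup of odd order $(q+1)/4$, then $N_G(V)/VT_V$ is cyclic of order $6$.

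\item[(R3)] Let $g\in G$ have order $d\geq3$. If $3\nmid d$, then $C_G(g)$ is a group $V\times T_V$ or is cyclic of order $q-1$ or $q\pm\sqrt{3q}+1$. Each of these groups is the centralizer of each of its elements of order at least $3$. If $3\mid d$ and $g$ is conjugate to $g^{-1}$, then $g$ lies in a Sylow $3$-subgroup $P$. In this case either $d=3$, $g\in Z(P)$ and $C_G(g)=P$, or $d=9$ and $C_G(g)=\langle g\rangle Z(P)$.

\item[(R4)] $A=G:\langle\zeta\rangle$ for a field automorphism $\zeta$ of order $n$. For $m\mid n$ we have $C_G(\zeta^m)=\Ree(3^m)$, and $\Ree(3)\cong\PSL_2(8):3$. By the Lang--Steinberg theorem, a subgroup of $A$ meeting $G$ trivially is conjugate to a subgroup of $\langle\zeta\rangle$.

\item[(R5)] A maximal subgroup of $G$ is a point stabilizer, the centralizer of an involution, the normalizer of a four-group, a group $C_{q\pm\sqrt{3q}+1}:C_6$, or a conjugate of $\Ree(3^m)$ with $n/m$ prime.
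\end{itemize}

A \emph{subfield group} of degree $m$ is a conjugate of the derived group $\Ree(3^m)'$. It is simple, being $\Ree(3^m)$ for $m>1$ and $\PSL_2(8)$ for $m=1$. Its centralizer in $G$ is trivial by (R2) and (R3). Hence it equals $C_G(K)'$ for a unique conjugate $K$ of $\langle\zeta^m\rangle$, and its normalizer in $G$ is $C_G(K)$.

Since the Sylow $2$-subgroups are abelian, \emph{no element of $G$ interchanges two commuting involutions}. This observation is also used in~\cite{LSV}.

\begin{lemma}\label{dihedral}
Let $x,y$ be non-commuting involutions of $G$, and $D=\langle x,y\rangle$. If $D\cong D_6$, then $C_G(D)$ is a Sylow $3$-subgroup of $L_x$. If $D\cong D_{18}$, then $C_G(D)=1$. In both cases $D$ fixes exactly one point. In all other cases $C_G(D)$ is elementary abelian of order at most $4$.

In particular, the involutions commuting with $x$ and $y$ form, together with $1$, a group $I(x,y)$ of order at most $4$.
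\end{lemma}

\begin{proof}
Apply (R3) to $xy$. If $xy$ is a $3$-element, then $x$ fixes its unique fixed point and inverts the corresponding group $Z(P)$. Otherwise $x$ centralizes the Sylow $2$-subgroup of $C_G(xy)$, and no element of $C_G(xy)$ of order at least $3$.
\end{proof}

By (R1), two distinct involutions with a common fixed point generate $D_6$ or $D_{18}$.

\begin{lemma}\label{subgroups}
A subgroup of $G$ generated by involutions fixes a point, centralizes an involution, is dihedral of twice odd order, or is a subfield group.
\end{lemma}

\begin{proof}
Use (R5) and induction on $n$. The involutions of $N_G(V)$ centralize $V$, and those of $C_{q\pm\sqrt{3q}+1}:C_6$ lie in a dihedral group of twice odd order. The involutions of $\Ree(3)$ lie in $\PSL_2(8)$, whose maximal subgroups are $2^3:7$, $D_{14}$ and $D_{18}$.
\end{proof}

\begin{lemma}\label{rankthree}
Let $M\leq G$ be a C-group of rank $3$. Then $M$ is not dihedral of twice odd order. If its diagram is connected and it centralizes an involution $t$, then $S\leq M\leq\langle t\rangle\times S$, where $S\cong\PSL_2(q')$ is the fixed group of a group of automorphisms of $L_t$.
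\end{lemma}

\begin{proof}
Suppose that $M$ embeds in $C_2^2\times D_{2d}$, with $d$ odd, and that its diagram is connected. Then each of its generators $x,y,z$ projects to a reflection of $D_{2d}$. The elements $(xy)^2$, $(yz)^2$, $(zx)^2$ lie in $C_d$ and have product $1$. By the intersection property they generate subgroups meeting pairwise trivially, so their orders are pairwise coprime. Hence all three are trivial, a contradiction.

This proves the first claim. It also shows, in the second, that the image of $M$ in $L_t$ is not contained in a dihedral group. By Dickson's list of subgroups, that image is a perfect subfield subgroup $S$ of $L_t$. Then $M'=S$.
\end{proof}

\subsection{The orthogonal space of an involution}\label{space}

Fix an involution $\rho$. The group $C_A(\rho)/\langle\rho\rangle\cong\PSigmaL_2(q)$ acts semilinearly on the $3$-dimensional space of $2\times2$ matrices of trace zero over $\F_q$. We equip this space with the symmetric bilinear form given by $(e,e)=\det e$, and say that we work \emph{at $\rho$}. A nonzero vector $e$ is a \emph{unit} vector if $(e,e)=1$ and a \emph{null} vector if $(e,e)=0$. For $g\in C_A(\rho)$ and $c\in\F_q$, we write $c^g$ for the image of $c$ under the field automorphism associated with $g$. Subgroups of odd order in $C_A(\rho)$ lie in the factor $\PSigmaL_2(q)$.

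An involution $t\neq\rho$ of $C_G(\rho)$ acts as the half-turn about a unit vector $\hat t$. This vector is determined up to sign, and $t$ shares it only with $t\rho$. Two such involutions with different axes commute if and only if their vectors are orthogonal. As $-1$ is not a square, $\hat t^\perp$ contains no null vector. We call $\hat t$ the \emph{vector} of the four-group $\langle\rho,t\rangle$.

We also attach a vector to each subgroup $D\cong D_6$ containing $\rho$. By (R1)--(R3), $L_\rho$ is transitive on these subgroups. So we may conjugate $\zeta$ to make it centralize $D$. The stabilizer of $D$ in $\PSigmaL_2(q)$ is then $U\langle\zeta\rangle$, where $U=C_G(D)$. This is also the centralizer of an element of order $3$ in $U\cap\Ree(3)$, and hence the stabilizer of a null vector. We can therefore label these subgroups $D$ equivariantly by null vectors. Subgroups with proportional vectors fix the same point.

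For both kinds of subgroup $D$, a subgroup of odd order in $C_A(\rho)$ centralizes $D$ if and only if it fixes the vector of $D$.

\begin{lemma}\label{gram}
Let $e,f$ be linearly independent vectors, each unit or null. The subgroup $Z(e,f)$ of $\PSigmaL_2(q)$ fixing both acts faithfully on $\F_q$, so it is cyclic of odd order. If $g$ is a unit or null vector and $K\leq Z(e,f)$ fixes the scalars $(g,e)$ and $(g,f)$, then $K$ fixes $g$.
\end{lemma}

\begin{proof}
The plane spanned by $e,f$ is non-degenerate, so no nontrivial linear isometry of determinant $1$ fixes it pointwise. At most two vectors have the same norm as $g$ and the same inner products with $e$ and $f$. The group $K$ permutes them and has odd order.
\end{proof}

Let $K=\langle k\rangle\leq A$ have odd order. We say that $K$ \emph{rotates} an involution $t$ if the orbit $t^K$ consists of the three involutions of a four-group. We then also say that $K$ rotates this four-group. In that case $K^3$ fixes $t$. If $K$ centralizes non-commuting involutions $x,y$, then it either centralizes or rotates $I(x,y)$. In particular, it centralizes $I(x,y)$ as soon as it fixes one involution in it.

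Suppose that $K$ centralizes $\rho$ and rotates $t\in C_G(\rho)$. Then $t^K\subseteq L_\rho$, and $\hat t,\hat t^k,\hat t^{k^2}$ is an orthonormal basis, which we call a \emph{$K$-basis}. In this basis,
\begin{equation}\label{rot}
(x,y,z)^k=(z^k,x^k,y^k).
\end{equation}
The vectors fixed by $K$ are the $(x,x^k,x^{k^2})$ with $x$ fixed by $K^3$.

\begin{lemma}\label{frames}
Let $K\leq C_A(\rho)$ rotate $t\in C_G(\rho)$.
\begin{itemize}
\item[(a)] Let $t'\neq\rho$ be an involution commuting with $\rho$ and $t$. Then $K$ does not fix $t'$. If $K$ rotates $t'$, then $t'\in t^K$.
\item[(b)] If $K$ fixes a unit or null vector $e$, then $Z(e,\hat t)$ contains $K^3$ and commutes with $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vector $\hat t'$ is $\pm(1,0,0)$ or of the form $(0,y,z)$, whereas a nonzero fixed vector has no zero coordinate. If $(0,y,z)$ is orthogonal to its image $(z^k,0,y^k)$, then $yz=0$.

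(b) Clearly $K^3\leq Z:=Z(e,\hat t)$. The group $Z$ fixes $(\hat t,e)$, and hence its Galois conjugate $(\hat t^k,e)$. Since $(\hat t^k,\hat t)=0$, Lemma~\ref{gram} shows that $Z$ fixes $\hat t^k$. Thus $Z\leq Z(e,\hat t^k)=Z^k$. So $K$ normalizes $Z$, and $[Z,K]\leq Z\cap L_\rho=1$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}

We first reduce to $\Ree(q)$ and to rank $4$. In rank $4$, each subgroup $G_i$ turns out to be centralized by an involution or by a field automorphism. Lemmas~\ref{FF}--\ref{FCC} describe how these automorphisms interact in the centralizer of one generator. Lemmas~\ref{atmostone}--\ref{threefour} then exclude each possible number of subfield groups among the $G_i$.

\subsection{Reduction to simple groups and to rank four}

As observed in~\cite{LSV}, the quotient $A/G$ has odd order, so a subgroup of $A$ generated by involutions lies in $G$. The group $G$ is not cyclic or dihedral, and it is a C-group of rank $3$ by~\cite{LSV}. It remains to exclude the ranks $r\geq4$.

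\begin{lemma}\label{high}
Suppose that no simple Ree group is a C-group of rank $4$. Then every C-group $M\leq G$ of rank $r\geq4$ fixes a point or centralizes an involution. In particular, $M\neq G$.
\end{lemma}

\begin{proof}
For $r=4$, Lemmas~\ref{subgroups} and~\ref{rankthree} leave only the case $M\cong\PSL_2(8)$. Here any three generators would commute, by Lemma~\ref{rankthree} and the list of maximal subgroups, which is absurd.

Let $r\geq5$, and apply induction to the subgroups $G_i$ of $M$. Suppose that one of them fixes a point. It shares a subgroup $D_6$ or $D_{18}$ with each of the others, so by Lemma~\ref{dihedral} they all fix that point.

Otherwise each $G_i$ centralizes an involution $t_i$. The $t_i$ commute with each other, because $t_i$ and $t_j$ centralize $r-2\geq3$ independent involutions. If no $t_i$ commutes with $\rho_i$, then no $t_i$ is a product of the others. They then generate a group of order $2^r$, contrary to (R2).
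\end{proof}

\subsection{The local structure in rank four}

For the rest of this section we suppose that $G=\langle\rho_0,\rho_1,\rho_2,\rho_3\rangle$ is a C-group of rank $4$. We picture the generators as the \emph{vertices} of a tetrahedron. Its \emph{edge} $ij$ is the group $\langle\rho_i,\rho_j\rangle$, and its \emph{faces} are the groups $G_i$. Two faces intersect in their common edge. An edge of order $4$ is a \emph{$2$-edge}, and an edge of order $6$ is a \emph{$3$-edge}.

By Lemmas~\ref{subgroups} and~\ref{rankthree}, each face $G_i$ fixes a point, centralizes an involution $t_i$, or is a subfield group. In the last case we write $m_i$ for its degree and $G_i=C_G(K_i)'$. Here $K_i$ is cyclic of order $n/m_i>1$, and has fixed field $\F_{3^{m_i}}$ at each vertex of $G_i$. We use three observations throughout.

\begin{itemize}
\item Neither $t_i$ nor a nontrivial element of $K_i$ commutes with $\rho_i$. Hence $K_i\cap K_j=1$ for $i\neq j$. If $K_i^3$ and $K_j^3$ lie in a common cyclic group, their orders are therefore coprime.
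\item A subfield face is not solvable. So it has at most one $2$-edge, and it has an edge that is neither a $2$-edge nor a $3$-edge.
\item If an involution $t$ centralizes a non-abelian edge of a subfield face $G_i$, then $K_i$ fixes or rotates $t$. If $m_i=1$ it rotates $t$, since the centralizer $C_2\times A_4$ of an involution in $\Ree(3)$ has no non-abelian dihedral subgroup.
\end{itemize}

\begin{lemma}\label{FF}
Let $G_i,G_j$ be subfield faces with common edge $D$, and put $N=\langle K_i,K_j\rangle\cap G$. Then $N\neq1$, and one of the following holds.
\begin{itemize}
\item[(a)] $D$ is a $2$-edge, $N\leq T_D$, and $\gcd(m_i,m_j)=1$.
\item[(b)] $D$ is a $3$-edge, $N$ is a $3$-group, and $m_i=1$ or $m_j=1$.
\item[(c)] $N=C_G(D)$ is a four-group rotated by $K_i$ and $K_j$. The orders of $K_i^3$ and $K_j^3$ are coprime, and
\[ K_i=\langle\phi\rangle\times K_i^3,\qquad K_j=\langle\phi^v\rangle\times K_j^3 \]
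for an element $\phi$ of order $3$ and an involution $v\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $X=\langle K_i,K_j\rangle$ centralizes $D$. If $N=1$, then $X$ centralizes a subgroup $\PSL_2(8)$ by (R4). This subgroup lies in $G_i\cap G_j=D$, which is absurd. Also $|N|\neq2$, since $X/N$ has odd order and $X$ is generated by elements of odd order. By Lemma~\ref{dihedral}, either $D$ is a $2$-edge or a $3$-edge, or $N=C_G(D)$ is a four-group.

Let $D$ be a $2$-edge. We may assume that $\zeta$ centralizes a Sylow $2$-subgroup $E\geq D$. Then $C_A(D)/T_D\cong E\times\langle\zeta\rangle$, so $X\leq T_D\langle\zeta\rangle$. With $m=\gcd(m_i,m_j)$, the group $X$ centralizes $T_D\cap\Ree(3^m)$, of order $(3^m+1)/4$. If $m>1$, this is a nontrivial subgroup of odd order in $G_i\cap G_j=D$. So $m=1$.

Let $D$ be a $3$-edge. We saw in Section~\ref{space} that $C_A(D)=U\langle\zeta\rangle$ centralizes an element of order $3$ in $U=C_G(D)$. This element is not in $D$, but it lies in $G_i\cap G_j$ if $m_i,m_j>1$.

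In the last case $C_X(N)=N\times Y$, where $Y$ is cyclic of odd order and central in $X$. If $K_i$ or $K_j$ centralized $N$, then $X$ would be abelian of odd order. So both rotate $N$, and $K_i^3,K_j^3\leq Y$ have coprime orders. Each of $K_i,K_j$ contains a Sylow $3$-subgroup of $X$, and so contains that of $Y$, which is therefore trivial. Now (c) follows from Sylow's theorem in the normal subgroup $N\langle\phi\rangle\cong A_4$.
\end{proof}

We call an edge as in (c) a \emph{W-edge}. At a vertex of a W-edge we use the basis $\hat v,\hat v^\phi,\hat v^{\phi^2}$, and write $\bar x=x^\phi$ and $\Tr x=x+\bar x+\bar{\bar x}$. Then
\begin{equation}\label{twophi}
(x,y,z)^\phi=(\bar z,\bar x,\bar y),\qquad (x,y,z)^{\phi^v}=(-\bar z,-\bar x,\bar y).
\end{equation}
Vectors $e$ and $f$ fixed by $K_i$ and $K_j$, respectively, have the form
\begin{equation}\label{ef}
e=(x,\bar x,\bar{\bar x}),\qquad f=(y,-\bar y,-\bar{\bar y}),
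\end{equation}
with $x\in\F_{3^{3m_i}}$. We have $(e,e)=\Tr x^2$ and $(f,f)=\Tr y^2$. The inner product $c=(e,f)$ equals $-xy-\Tr xy$, so
\begin{equation}\label{xy}
xy=\Tr c-c .
\end{equation}

Let $G_i=\langle\rho,\alpha,\beta\rangle$ be a subfield face. We call it \emph{special at $\rho$} if, for a suitable naming of the other two vertices,
\begin{itemize}
\item $K_i$ rotates a four-group $V$ that centralizes $\langle\rho,\alpha\rangle$, and
\item $\langle\rho,\beta\rangle$ is a $3$-edge whose vector has three equal coordinates in a $K_i$-basis belonging to $V$.
\end{itemize}
The edge $\langle\rho,\alpha\rangle$ is then non-abelian by Lemma~\ref{frames}(a), so $V=C_G(\rho,\alpha)$.

\begin{lemma}\label{special}
In this situation $\langle\alpha,\beta\rangle$ is not a $2$-edge, and $G_i$ is not special at $\alpha$.
\end{lemma}

\begin{proof}
The cyclic permutation of the basis is induced by an element $u\in L_\rho$ of order $3$. It normalizes $V$ and centralizes $\rho$ and $\beta$. By (R3) it acts on $T_V$ without nontrivial fixed elements. The element $g=\rho\alpha$ lies in $V\times T_V$ and is fixed by $K_i$, so $g\in T_V$. Hence $\alpha\alpha^u=g^{-1}g^u$ generates $\langle g\rangle$. If $\beta$ commuted with $\alpha$, it would commute with $\alpha^u$, hence with $g$ and with $\rho$. This is false.

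If $G_i$ were special at $\alpha$, there would also be an element $u'\in N_G(V)$ of order $3$ centralizing $\alpha$ and $\beta$. Inverting $u'$ if necessary, we have $u^{-1}u'\in V\times T_V$. This element is not in $V$, as otherwise $u'$ would centralize $\rho$ and hence $g$. It commutes with $\beta$, so $\beta\in V$ by (R3). Again $\beta$ commutes with $\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{FFF}
Suppose that the three faces $G_i,G_j,G_l$ at a vertex $\rho$ are subfield groups. Then at most one edge at $\rho$ is a W-edge. Suppose further that $G_i\cap G_j$ is a W-edge and $G_i\cap G_l$ is a $3$-edge, with vector $e=(x,\bar x,\bar{\bar x})$.
\begin{itemize}
\item[(a)] If $G_j\cap G_l$ is a $3$-edge, then $G_i$ and $G_j$ are special at $\rho$.
\item[(b)] If $G_j\cap G_l$ is a $2$-edge, then $m_l=1$ and $x\notin\F_{27}$. In particular, $m_i>1$.
\end{itemize}
\end{lemma}

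\begin{proof}
Suppose that $G_i\cap G_j$ and $G_i\cap G_l$ are both W-edges, with centralizers $V$ and $V'$. These are distinct, since $C_G(G_i)=1$. Let $\phi\in K_i$ have order $3$. Then $\phi s\in K_j$ and $\phi s'\in K_l$ for some involutions $s\in V$ and $s'\in V'$. By Lemma~\ref{frames}(a), $s$ and $s'$ do not commute. As they centralize $\rho$, their product is not a $3$-element. But $ss'\in\langle K_j,K_l\rangle$, so Lemma~\ref{FF} shows that $D=G_j\cap G_l=\langle\rho,\rho_i\rangle$ is a $2$-edge and $ss'\in T_D$. Now $s$ normalizes $C_G(ss')=D\times T_D$, so it normalizes, and hence centralizes, $D$. Thus $\rho_i$ commutes with $s$ and $\phi s$, and so with $\phi$. This is a contradiction.

For (a) and (b), let $f$ be the vector of $G_j\cap G_l$, written as in~\eqref{ef}. Then $c=(e,f)\in\F_{3^{m_l}}$.

(a) If $m_l>1$, then $m_i=m_j=1$. The orders of $K_i^3$ and $K_j^3$ are then coprime and both equal to $n/3$. This gives $n=3$, contradicting $1<m_l<n$. So $c\in\F_3$, and $y=\pm x^{-1}$ by~\eqref{xy}. Hence $\Tr x^2=\Tr x^{-2}=0$. The polynomial whose roots are $x^2,\bar x^2,\bar{\bar x}^2$ therefore has the form $X^3-b$, and so has a triple root. As $\phi$ has odd order, $\bar x=x$ and $\bar y=y$. So both faces are special.

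(b) Suppose that $m_l>1$. Then $m_i=1$, so $|K_i^3|=n/3$. The order of $K_j^3$ divides $n/3$ and is coprime to it, whence $m_j=n/3$. Since $m_l$ is coprime to $m_j$ and $9\nmid|K_i|=n$, we get $m_l=3$ and $n>3$. Now $x,c\in\F_{27}$, so $y\in\F_{27}$ by~\eqref{xy}. The nontrivial group $K_i^3$ then fixes $f$ and so centralizes $\rho_i$, a contradiction.

Thus $m_l=1$ and $y=\pm x^{-1}$, so $\Tr y^2=1$ and $\Tr y^{-2}=0$. Suppose that $x\in\F_{27}$. Then $y^2$ is a square in $\F_{27}$ that is not fixed by $\phi$. Its minimal polynomial over $\F_3$ must be $X^3-X^2-1$. But this polynomial has the root $-1$.
\end{proof}

\begin{lemma}\label{FFC}
Let $G_i,G_j$ be subfield faces at a vertex $\rho$, with common edge $D$. Let $t\neq\rho$ be an involution centralizing the third face at $\rho$. Suppose that each of $K_i,K_j$ fixes or rotates $t$.
\begin{itemize}
\item[(a)] $D$ is not a W-edge. If $e$ is its vector, then $Z(e,\hat t)$ contains $K_i^3$ and $K_j^3$, and commutes with $K_i$ and $K_j$.
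\item[(b)] At least one of $K_i,K_j$ rotates $t$.
\item[(c)] If $D$ is a $3$-edge and $K_j$ fixes $t$, then $G_i$ is special at $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $t$ does not centralize $D$. Suppose that $D$ is a W-edge. By~\eqref{ef}, $\phi$ and $\phi^v$ do not both fix $t$. If exactly one of them does, then $t^\phi$ and $t^{\phi^v}$ are distinct commuting involutions. They are interchanged by the involution $\phi^{-1}\phi^v$, which is impossible. If both rotate $t$, then $\hat t=(x,y,z)$ is orthogonal to both vectors in~\eqref{twophi}. Hence $z\bar y=0$ and $x\bar z+y\bar x=0$, so two coordinates vanish. Then $t\in C_G(D)$, a contradiction.

So $D$ has a vector $e$, which is independent of $\hat t$. The rest of (a) follows from Lemmas~\ref{gram} and~\ref{frames}(b). If both groups fixed $t$, they would lie in $Z(e,\hat t)$, and we would have $N=1$ in Lemma~\ref{FF}. This proves (b).

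For (c), the first coordinate of $e$ in the $K_i$-basis of $t$ is $c=(e,\hat t)$. It suffices to show that $c\in\F_3$. This is clear if $m_j=1$. Otherwise $m_i=1$ and $c\in\F_{27}$. If $c\notin\F_3$, then $Z(e,\hat t)$ has order at most $n/3$ and so equals $K_i^3$. This gives $K_j\leq K_i$, a contradiction.
\end{proof}

\begin{lemma}\label{FCC}
Let $G_i=\langle\rho,\alpha,\alpha'\rangle$ be a subfield face. Suppose that the other faces through $\langle\rho,\alpha\rangle$ and $\langle\rho,\alpha'\rangle$ centralize commuting involutions $t$ and $t'$, respectively. Then either $K_i$ fixes $t$ and $t'$, or one of the two edges is a $2$-edge and $K_i$ rotates the involution belonging to the other.
\end{lemma}

\begin{proof}
Suppose that both edges are non-abelian, so $t,t'\neq\rho$. If $K_i$ rotates one of $t,t'$, then by Lemma~\ref{frames}(a) it rotates both, with the same four-group. That group centralizes $G_i$, which is impossible. So $K_i$ fixes both.

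Suppose that $\langle\rho,\alpha'\rangle$ is a $2$-edge and that $K_i$ does not rotate $t$. Then $K_i$ fixes $t$. The group $I(\alpha',t)$ contains the fixed involution $\rho$ and also $t'$, so $K_i$ fixes $t'$.
\end{proof}

\subsection{C-groups of rank four}

\begin{lemma}\label{nopoint}
No face fixes a point.
\end{lemma}

\begin{proof}
Suppose that $G_3$ fixes the point $\infty$. Its edges are groups $D_6$ or $D_{18}$, which fix only $\infty$ and centralize no involution. So the other faces are subfield groups, and $K_0,K_1$ fix $\infty$. The group $N=\langle K_0,K_1\rangle\cap G$ commutes with $\rho_3$, so it fixes the two points $\infty$ and $\infty^{\rho_3}$. But none of the groups $N$ in Lemma~\ref{FF} embeds in a cyclic group of order $q-1$.
\end{proof}

So each face is a subfield group or centralizes an involution $t_i$. As in Lemma~\ref{high}, the $t_i$ are independent. If $t_i$ and $t_j$ are defined and $G_i\cap G_j$ is non-abelian, then they commute by Lemma~\ref{dihedral}.

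\begin{lemma}\label{atmostone}
At least two faces are subfield groups.
\end{lemma}

\begin{proof}
Suppose that none is. By (R2) the four $t_i$ do not all commute, say $t_0$ and $t_1$ do not. Then $\rho_2$ and $\rho_3$ commute. As $\rho_2$ is not central, we may assume that the edge $02$ is non-abelian, so $t_3$ commutes with $t_1$. If $12$ were also non-abelian, then $t_3\in I(t_0,t_1)$ would commute with $\rho_3$. Hence $\rho_1$ and $\rho_3$ lie in $I(\rho_2,t_2)$, and commute. As $\rho_3$ is not central, $03$ is non-abelian. So $t_1$ commutes with $t_2$, and $t_1\in I(\rho_2,t_2)$ commutes with $\rho_1$. This is a contradiction.

Now suppose that $G_3$ is the only subfield face. We may assume that $03$ is non-abelian. Then $t_1$ and $t_2$ commute, and Lemma~\ref{FCC} applies at $\rho_0$.

Assume first that $K_3$ fixes $t_1$ and $t_2$. It then centralizes $I(\rho_1,t_1)$, which contains $t_2$. So $\rho_3\notin I(\rho_1,t_1)$, that is, $13$ is non-abelian. Likewise $23$ is non-abelian. Thus $t_0,t_1,t_2$ generate a Sylow $2$-subgroup $E$. It is centralized by $K_3$, since $t_0\in I(\rho_1,t_1)$. But $\rho_3\in C_G(E)=E$, a contradiction.

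So we may assume that $01$ is a $2$-edge and that $K_3$ rotates $t_1$. The edges $02$ and $12$ are non-abelian. By Lemma~\ref{FCC} at $\rho_2$, no involution centralizing $G_0$ commutes with $t_1$. In particular $t_0$ does not, so $23$ is a $2$-edge. If $13$ is a $2$-edge, then $\rho_3$ centralizes $G_0$ and commutes with $t_1$. If $13$ is non-abelian, then $t_0$ and $t_1$ lie in $I(\rho_2,t_2)$ and commute. Both are contradictions.
\end{proof}

\begin{lemma}\label{two}
The number of subfield faces is not two.
\end{lemma}

\begin{proof}
Suppose that the subfield faces are $G_0$ and $G_1$. We may interchange the indices $0,1$, and also the indices $2,3$. We first note:

\noindent$(*)$ \emph{If $13$ is a $2$-edge, no involution centralizing $G_3$ is rotated by $K_0$ and fixed by $K_1$.}

Indeed, $23$ is then not a $2$-edge. Given such an involution, Lemma~\ref{FFC} at $\rho_2$ would make $G_0$ special at $\rho_2$, contrary to Lemma~\ref{special}.

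\emph{Case 1: $t_2$ and $t_3$ can be chosen to commute.}
Apply Lemma~\ref{FCC} to $G_0$ at $\rho_1$ and to $G_1$ at $\rho_0$. If $K_0$ and $K_1$ both fix $t_2$ and $t_3$, then $t_3=\rho_2$ by Lemma~\ref{FFC}(b). This is impossible, as $\rho_2$ does not commute with $t_2$. So we may assume that $13$ is a $2$-edge and that $K_0$ rotates $t_3$. By $(*)$, $K_1$ does not fix $t_3$. Hence $03$ or $02$ is a $2$-edge.

Suppose that $03$ is a $2$-edge. Then $\rho_0,\rho_1\in I(\rho_3,t_3)$ commute. At $\rho_3$, the vectors $\hat\rho_1$ and $\hat\rho_0$ are orthogonal, and are fixed by $K_0$ and $K_1$, respectively. By~\eqref{xy}, $23$ is not a W-edge. So it is a $3$-edge, with vector $e$, and by symmetry we may take $m_1=1$. Then $(\hat\rho_0,e)\in\F_3$ and $(\hat\rho_0,\hat\rho_1)=0$. By Lemma~\ref{gram}, $K_0$ fixes $\rho_0$, a contradiction.

So $02$ is a $2$-edge and $K_1$ rotates $t_2$. The edge $01$ is non-abelian, since otherwise the involution $\rho_0$ would contradict $(*)$. Thus $G_2$ and $G_3$ have connected diagrams.

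Since $K_0$ rotates $t_3$, we have $t_3\in L_{\rho_1}$. If also $\rho_1\in L_{t_3}$, then the ordered pairs $(\rho_1,t_3)$ and $(t_3,\rho_1)$ would be conjugate in $G$, because $\PSL_2(q)$ has one class of involutions. This is impossible. So $G_3\not\leq L_{t_3}$, and Lemma~\ref{rankthree} gives $G_3=\langle t_3\rangle\times S$. The projection of $t_2$ to $L_{t_3}$ is the unique involution of $L_{t_3}$ centralizing the edge $01$. It is fixed by every automorphism of $L_{t_3}$ that is trivial on $S$, and so lies in $S$. Hence $\langle t_2,t_3\rangle\leq G_3$. In the same way $\langle t_2,t_3\rangle\leq G_2$. The non-abelian dihedral group $G_2\cap G_3$ therefore has a central four-group, which is absurd.

\emph{Case 2: $t_2$ and $t_3$ cannot be chosen to commute.}
Then $I(t_2,t_3)=\langle\rho_0,\rho_1\rangle$. The edges $02$, $03$, $12$, $13$ are non-abelian: if $02$ were a $2$-edge, say, we could choose $t_3=\rho_0$. So $K_0^3$ fixes $t_2$, $t_3$ and $\rho_1$, and hence also $\rho_0$. Thus $K_0^3=1$, and similarly $K_1^3=1$. By Lemma~\ref{FFC}(a), $23$ is not a W-edge. So $m_0=m_1=n/3$ are coprime. We conclude that $q=27$, that $G_0\cong G_1\cong\PSL_2(8)$, and that the four edges above are groups $D_{14}$.

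The group $\Ree(3)$ is transitive on the pairs $(D,\rho)$ with $D\cong D_{14}$ and $\rho$ an involution of $D$. The stabilizer of such a pair contains an element of order $3$. This element rotates the four-group $C_G(D)$, because the centralizer of a four-group has order prime to $3$. Hence there is an element $g\in C_G(\rho_3,t_2)$ with $G_0^g=G_1$.

Let $e$ be the vector of the edge $23$ at $\rho_3$. Both $e$ and $e^g$ are fixed by $K_1$, and their inner products with $\hat t_2$ agree up to sign. As $K_1$ rotates $t_2$, the description of fixed vectors after~\eqref{rot} gives $e^g=\pm e$.

If $e$ is null, the projection of $g$ to $L_{\rho_3}$ lies in subgroups of the coprime orders $q(q-1)/2$ and $q+1$. Then $g\in\langle\rho_3\rangle$ and $G_0=G_1$, which is false. So $V=\langle\rho_2,\rho_3\rangle$ is a four-group. It is normalized, and hence centralized, by $g$. Thus $g$ is an involution in the four-group $C_G(\rho_2,t_2)$.

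Similarly there is an involution $g'$ centralizing $V$ and $t_3$, with $G_0^{g'}=G_1$. Then $gg'\in V\times T_V$ normalizes $G_0$. The centralizer of $V$ in $N_G(G_0)\cong\Ree(3)$ is a $2$-group, so $gg'\in V$. Replacing $g$ by $g\rho_3$ and $g'$ by $g'\rho_2$ where necessary, we may assume that $g=g'$. Now $g\in I(t_2,t_3)$, so $g$ commutes with $\rho_0$ as well as with $V$. Hence $G_0=G_1^g=G_1$, a contradiction.
\end{proof}

\begin{lemma}\label{threefour}
The number of subfield faces is not three or four.
\end{lemma}

\begin{proof}
Suppose first that $G_0,G_1,G_2$ are subfield groups and that $G_3$ centralizes $t_3$.

Assume that no edge at $\rho_3$ is a W-edge. Then the edges of $G_3$ are non-abelian, and some edge at $\rho_3$ is a $3$-edge. So we may take $m_0=1$. Then $K_0$ rotates $t_3$, and $|K_0^3|=n/3$. Lemma~\ref{FFC}(a), applied at $\rho_2$ and at $\rho_1$, shows that $K_1^3$ and $K_2^3$ have orders coprime to $n/3$. Thus $m_1=m_2=n/3$, and $n=3$ by Lemma~\ref{FF}. The vectors of the three edges at $\rho_3$ now have all their inner products in $\F_3$. The two that belong to $G_0$ are independent, as $G_0$ fixes no point. By Lemma~\ref{gram}, $K_0$ fixes the third, and so centralizes $\rho_0$. This is a contradiction.

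So we may assume that $03$ is a W-edge. By Lemma~\ref{FFC}(a) at $\rho_0$, one of $01,02$ is a $2$-edge, say $02$. Then $23$ is neither a $2$-edge nor, by Lemma~\ref{FFF}, a W-edge. So it is a $3$-edge. By Lemma~\ref{special}, $G_1$ is not special at $\rho_3$. Lemma~\ref{FFF}, with $(i,j,l)=(1,2,0)$, now shows that $13$ is a $2$-edge, that $m_0=1$, and that the vector $e=(x,\bar x,\bar{\bar x})$ of $23$ has $x\notin\F_{27}$.

The edges $01$ and $12$ are non-abelian. By Lemma~\ref{FFC}(a) at $\rho_1$, the group $K_0^3$ commutes with $\phi^v\in K_2$. So at $\rho_3$ it fixes both $e$ and $e^{\phi^v}$. By~\eqref{twophi}, their inner product is $-\bar{\bar x}^2$. Hence $x^2\in\F_{27}$, and $x\in\F_{27}$ since $n$ is odd. This is a contradiction.

Finally, suppose that all four faces are subfield groups. Each face has a W-edge, and no two W-edges share a vertex. So we may assume that the W-edges are $01$ and $23$. The other four edges are $2$-edges or $3$-edges, and no two $2$-edges share a vertex. After renumbering, $12$ and $03$ are $3$-edges.

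If $13$ is a $3$-edge, then $G_3$ is special at $\rho_1$ by Lemma~\ref{FFF}(a). By Lemma~\ref{special}, $02$ is then a $3$-edge. So $G_3$ is also special at $\rho_0$, contrary to the same lemma. Thus $13$ is a $2$-edge, and by symmetry so is $02$. Now Lemma~\ref{FFF}(b) gives $m_1=1$ at $\rho_0$, and $m_1>1$ at $\rho_3$.
\end{proof}

Lemmas~\ref{nopoint}--\ref{threefour} show that no simple Ree group is a C-group of rank $4$. With Lemma~\ref{high}, this proves Theorem~\ref{thmC}.

\section{Proof of Theorem~\ref{thmChiral}}

We begin with the non-existence statements. We then construct the polytopes of ranks $4$ and $3$.

\subsection{Non-simple groups, and rank at least five}

\begin{lemma}\label{chiralbound}
If $G\leq\Gamma\leq A$ and $\Gamma$ is the automorphism group of a chiral polytope of rank $r\geq4$, then $\Gamma=G$ and $r=4$.
\end{lemma}

\begin{proof}
We have $\sigma_1=\tau_{03}\tau_{13}$, $\sigma_2=\sigma_1^{-1}\tau_{02}$, and $\sigma_j=\tau_{0,j-1}\tau_{0j}$ for $j\geq3$. So $\Gamma$ is generated by involutions, and $\Gamma=G$. The same reduction is made for the Suzuki groups in~\cite{HL}.

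If $p_i=2$, the Coxeter group is a direct product, and $\Gamma_{\{0,\ldots,i-1\}}$ and $\Gamma_{\{i,\ldots,r-1\}}$ are normal in $G$. Neither contains $\sigma_i$, and at least one is nontrivial. As $G$ is simple, all $p_i$ are therefore at least $3$.

Suppose that $r\geq5$. The involutions $\tau_{02},\tau_{03},\tau_{04}$ generate a C-group $M=\Gamma_{\{0,2,3,4\}}$ of rank $3$. It contains the four-group $\langle\tau_{02},\tau_{04}\rangle$, so it fixes no point. It has the subgroup $\Gamma_{\{2,3,4\}}$ of index $2$, so it is not a subfield group. By Lemmas~\ref{subgroups} and~\ref{rankthree}, $M$ centralizes an involution $t$.

The element $\sigma_4$ is inverted by $\tau_{03}$, has order at least $3$, and commutes with $t$. By (R3) its centralizer is abelian. This centralizer contains $\sigma_1$, so $t$ commutes with $\sigma_1$. In the same way $C_G(\sigma_1)$ is abelian, so $t$ commutes with all $\sigma_j$, $j\geq4$. It also commutes with $\sigma_1\sigma_2$ and $\sigma_3$, which lie in $M$. So $t$ is central in $G$, a contradiction.
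\end{proof}

\subsection{Chiral polytopes of rank four}

We use Tits' coordinates for $G$, in the form given by De Medts and Weiss~\cite{DW}. Let $\theta$ be the automorphism of $\F_q$ with $x^{\theta^2}=x^3$. The group $P$ is $\F_q^3$ with the product
\[ (a,b,c)(x,y,z)=(a+x,\ b+y+ax^\theta,\ c+z+ay-bx-ax^{\theta+1}). \]
The inverse of $(a,b,c)$ is $(-a,-b+a^{\theta+1},-c)$. The points are $\infty$ and the elements of $P$, and we write $0$ for the point $(0,0,0)$. The group $P$ fixes $\infty$ and acts on itself by right multiplication. The stabilizer $H$ of $\infty$ and $0$ consists of the automorphisms
\[ h_\lambda:(a,b,c)\mapsto(\lambda a,\lambda^{\theta+1}b,\lambda^{\theta+2}c),\qquad\lambda\in\F_q^*. \]
Finally, $G$ contains an involution $\omega$ that interchanges $\infty$ and $0$ and inverts $H$. On the other points it is given by $(a,b,c)^\omega=(-v/w,-u/w,-c/w)$, where
\begin{align*}
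u&=a^2b-ac+b^\theta-a^{\theta+3},\\
v&=a^\theta b^\theta-c^\theta+ab^2+bc-a^{2\theta+3},\\
w&=av+bu+c^2 .
\end{align*}
Since $(\theta+1)(\theta-1)=2$, the map $x\mapsto x^{\theta+1}$ on $\F_q^*$ has kernel $\{\pm1\}$, and its image is the group of squares.

\begin{lemma}\label{fixedpoint}
Let $k\in\F_q\setminus\F_3$, and suppose that $k+k^\theta=x^{\theta+1}$ for some $x\in\F_q$. Then $x\neq\pm1$, and the point
\[ p=(1,\ k-1,\ e),\qquad e=\frac{k^2-1}{1+x}, \]
is fixed by the involution $\omega h_\nu$, where $\nu=(1+k)(x-k-1)/(1-x^2)$.
\end{lemma}

\begin{proof}
Put $s=k+k^\theta$ and $\Delta=1-x^2$. Applying $\theta$ to $s=x^{\theta+1}$ gives $sx^2=k^\theta+k^3$, so $s\Delta=k(1-k^2)\neq0$. Hence $x\notin\F_3$, and
\[ s=\frac{k(1-k^2)}{\Delta},\qquad k^\theta=s-k,\qquad x^\theta=\frac sx . \]
From these formulas we get, in characteristic $3$,
\begin{align*}
1\pm k^\theta&=\frac{(1\mp k)\bigl((k\mp1)^2-x^2\bigr)}{\Delta},\\
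1\pm x^\theta&=\frac{(x\pm k)\bigl(1-(x\pm k)^2\bigr)}{x\Delta},\\
1+k^\theta-x^\theta&=\frac{(1-k)(x-k)(x+k+1)}{x(1+x)} .
\end{align*}
Since $x^\theta\neq\pm1$, the second line shows that $x\pm k\notin\F_3$. So $\nu\neq0$, and all denominators below are nonzero. Substitution gives
\[ e^\theta=\frac{(1-k^2)\,x\,\bigl((k-x)^2-1\bigr)}{\Delta\,(x+k)},\qquad
\nu^\theta=\frac{(1-k)^2\,x\,(1-x)}{(x+k)(x-k-1)} . \]
We now evaluate $u,v,w$ at $p$. First,
\[ u=s-e=\frac{(1-k^2)(k+1-x)}{\Delta}=\nu(k-1). \]
Next,
\begin{align*}
v&=s+k^2-1+(k-1)e-e^\theta=\frac{(1-k^2)\,x\,(x+k-1)}{\Delta}-e^\theta\\
&=\frac{(1-k^2)(1-k)\,x}{(1+x)(x+k)}=\nu^{\theta+1}.
\end{align*}
Finally, $1+\nu=-(x+k)(x+k-1)/\Delta$, and therefore
\[ (k-1)u+e^2=\frac{(1-k^2)(1-k)\,x\,(x+k-1)}{\Delta\,(1+x)}=-(1+\nu)v . \]
So $w=-\nu v=-\nu^{\theta+2}$. Hence
\[ p^\omega=\bigl(\nu^{-1},\ \nu^{-\theta-1}(k-1),\ \nu^{-\theta-2}e\bigr), \]
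and $h_\nu$ maps this point back to $p$.
\end{proof}

\begin{lemma}\label{chiralfour}
The group $G$ is the automorphism group of a chiral polytope of type $\{(q-1)/2,\,q-1,\,(q-1)/2\}$.
\end{lemma}

\begin{proof}
Let $\lambda$ generate the group of squares of $\F_q^*$, which has odd order $(q-1)/2$. Put
\[ k=\frac{\lambda^\theta-\lambda}{\lambda^{\theta+1}-1}. \]
The numerators of $k$, $k+1$ and $k-1$ are $\lambda^\theta-\lambda$, $(\lambda^\theta-1)(\lambda+1)$ and $(1-\lambda)(\lambda^\theta+1)$. So $k\notin\F_3$. Moreover,
\[ k+k^\theta=\lambda\left(\frac{\lambda^2-1}{\lambda^{\theta+1}-1}\right)^{\theta+1} \]
is a square. Lemma~\ref{fixedpoint} thus provides a point $p=(1,k-1,e)$ and an involution $\beta=\omega h_\nu$ fixing it. Let $\gamma$ be the involution $\beta h_\lambda$. It interchanges $\infty$ with $0$, and $p$ with $p^{h_\lambda}$.

Let $g=(g_1,g_2,g_3)=(p^{h_{-1}})^{-1}p^{h_\lambda}\in P$. Then
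\[ g_1=1+\lambda,\qquad g_2=-1-k+\lambda^{\theta+1}(k-1)+\lambda^\theta, \]
and so
\[ g_2+g_1^{\theta+1}=k(\lambda^{\theta+1}-1)+\lambda-\lambda^\theta=0 . \]
This says that $h_{-1}$ inverts $g$. Hence $\alpha=h_{-1}g$ is an involution. It fixes $\infty$ and interchanges $p$ with $p^{h_\lambda}$. Define
\[ \sigma_1=\gamma\beta=h_\lambda^{-1},\qquad \sigma_2=\beta\gamma\alpha=h_\lambda\alpha,\qquad \sigma_3=\alpha\gamma . \]
The products $\sigma_1\sigma_2$, $\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3$ are the involutions $\alpha$, $\beta$ and $\gamma$.

The element $\sigma_1$ has order $(q-1)/2$, fixes $\infty$ and moves $p$. The element $\sigma_2$ fixes $\infty$ and $p$, and is congruent to $h_{-\lambda}$ modulo $P$. So it has order $q-1$ and generates the stabilizer of these two points. The element $\sigma_3=\sigma_2^{-1}\beta$ fixes $p$ and moves $\infty$. Modulo the Sylow $3$-subgroup fixing $p$, it is a generator of $C_{q-1}$ multiplied by the involution. By (R3) its order is therefore $(q-1)/2$.

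We check~\eqref{IC}. The group $\langle\sigma_1,\sigma_2\rangle$ fixes $\infty$ and the group $\langle\sigma_2,\sigma_3\rangle$ fixes $p$, so they intersect in $\langle\sigma_2\rangle$. A nontrivial element of odd order in $\langle\sigma_2\rangle$ fixes only $\infty$ and $p$. Neither $\sigma_1$ nor $\sigma_3$ preserves this pair, so such an element is not a power of $\sigma_1$ or of $\sigma_3$.

Next we apply Lemma~\ref{subgroups} to $\langle\sigma_1,\sigma_2,\sigma_3\rangle=\langle\alpha,\beta,\gamma\rangle$. This group fixes no point, since $\sigma_1$ moves $p$ and $\sigma_3$ moves $\infty$. It centralizes no involution: the only involution commuting with $\sigma_1$ is $h_{-1}$, which moves $p$, while the only one commuting with $\sigma_2$ fixes $p$. As it contains an element of order $q-1$, it is neither dihedral of twice odd order nor a proper subfield group. So it equals $G$.

Finally, suppose that an involutory automorphism of $G$ inverts $\sigma_1$ and sends $\sigma_2$ to $\sigma_1^2\sigma_2$. It is inner, since $A/G$ has odd order. It normalizes $\langle\sigma_1,\sigma_2\rangle$, whose only fixed point is $\infty$, so it lies in $PH$. But $PH/P$ is abelian, so no element of $PH$ inverts $h_\lambda$. By Section~\ref{polytopes}, the polytope is chiral.
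\end{proof}

\subsection{Chiral polytopes of rank three}

The next lemma completes the proof of Theorem~\ref{thmChiral}.

\begin{lemma}
Every group $\Gamma$ with $G\leq\Gamma\leq A$ is the automorphism group of a chiral polyhedron.
\end{lemma}

\begin{proof}
For $\Gamma=G$ this is in~\cite{Jon,LL}, so let $\Gamma>G$. Burness, Guralnick and Harper~\cite{BGH} proved that if all proper quotients of a finite group are cyclic, then every nontrivial element belongs to a generating pair. So $\Gamma=\langle\sigma_1,\tau\rangle$ for some element $\sigma_1$ and some involution $\tau$. Put $\sigma_2=\sigma_1^{-1}\tau$. The group $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle$ is central in $\Gamma$, hence trivial.

Since $\tau\in G$, the image of $\sigma_1$ generates $\Gamma/G$, and so has odd order greater than $1$. Every automorphism of $\Gamma$ is induced by an element of $A$, and acts trivially on $\Gamma/G$ because $A/G$ is abelian. So no automorphism inverts $\sigma_1$.
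\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH} T.~C. Burness, R.~M. Guralnick and S.~Harper, The spread of a finite group, \emph{Ann. of Math.} 193 (2021), 619--687.

\bibitem{Chen} M.~H.~W. Chen, Abstract regular polytopes of $G_2(q)$ in even characteristic, arXiv:2609.25004.

\bibitem{CJL} T.~Connor, S.~Jambor and D.~Leemans, C-groups of $\PSL(2,q)$ and $\PGL(2,q)$, \emph{J. Algebra} 427 (2015), 455--466.

\bibitem{CL} T.~Connor and D.~Leemans, C-groups of Suzuki type, \emph{J. Algebraic Combin.} 42 (2015), 849--860.

\bibitem{DW} T.~De Medts and R.~M. Weiss, The norm of a Ree group, \emph{Nagoya Math. J.} 199 (2010), 15--41.

\bibitem{FLW} M.~E. Fernandes, D.~Leemans and A.~I. Weiss, Highly symmetric hypertopes, \emph{Aequationes Math.} 90 (2016), 1045--1067.

\bibitem{HL} I.~Hubard and D.~Leemans, Chiral polytopes and Suzuki simple groups, in \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70, Springer, 2014, 155--175.

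\bibitem{Jon} G.~A. Jones, Ree groups and Riemann surfaces, \emph{J. Algebra} 165 (1994), 41--62.

\bibitem{Kle} P.~B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, \emph{J. Algebra} 117 (1988), 30--71.

\bibitem{Lee} D.~Leemans, String C-group representations of almost simple groups: a survey, arXiv:1910.08843.

\bibitem{LL} D.~Leemans and M.~W. Liebeck, Chiral polyhedra and finite simple groups, \emph{Bull. Lond. Math. Soc.} 49 (2017), 581--592.

\bibitem{LMO} D.~Leemans, J.~Moerenhout and E.~O'Reilly-Regueiro, Projective linear groups as automorphism groups of chiral polytopes, \emph{J. Geom.} 108 (2017), 675--702.

\bibitem{LSV} D.~Leemans, E.~Schulte and H.~Van Maldeghem, Groups of Ree type in characteristic 3 acting on polytopes, \emph{Ars Math. Contemp.} 14 (2018), 209--226; arXiv:1501.01125.

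\bibitem{LV} D.~Leemans and A.~Vandenschrick, On chiral polytopes having a group $\PSL(3,q)$ as automorphism group, \emph{J. Lond. Math. Soc.} 106 (2022), 85--111.

\bibitem{SW} E.~Schulte and A.~I. Weiss, Chiral polytopes, in \emph{Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 493--516.

\bibitem{Spi} P.~Spiga, On the rank of Suzuki polytopes: an answer to Hubard and Leemans, arXiv:2010.04080.

\bibitem{War} H.~N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem{WS} J.~Whiston and J.~Saxl, On the maximal size of independent generating sets of $\PSL_2(q)$, \emph{J. Algebra} 258 (2002), 651--657.

\end{thebibliography}

\end{document}
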